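\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newcommand{\GASP}{\textsf{GASP}}
\newcommand{\gGASP}{\textsf{gGASP}}
\newcommand{\void}{a_{\emptyset}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Group Activity Selection on Social Networks:\\ One Edge Suffices for Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In group activity selection on a social network (\gGASP), each activity can be given to at most one group of players, and that group must be connected. Igarashi, Bredereck, Peters, and Elkind proved that the existence of a Nash stable, an individually stable, or a core stable outcome is NP-complete to decide on paths, on stars, and on networks with small components. Their proof consists of seven reductions from four problems. We obtain all nine statements from one short reduction from \textsc{Independent Set}. It uses just one edge of the network, so it also lowers the component size needed for hardness to two, which is optimal. We then give short proofs of their results on Nash and individual stability for the parameter `number of activities': fixed-parameter tractability on forests and W[1]-hardness on cliques.
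\end{abstract}

\section{Introduction}
A sports club that distributes its boats among its members has to respect two kinds of wishes. Members care about which boat they get and how many people are aboard, and a crew will only form among people who are linked by acquaintance. An allocation that ignores these wishes will not last, since members will change crews or take out an idle boat.

Preferences over activities and group sizes are the subject of the \emph{group activity selection problem} (\GASP) of \citet{D12}. \citet{IBPE} added a social network in which every group has to be connected, and called the resulting model \gGASP. Their central result (Theorems 10--13 of their paper) is that simple networks do not make stability easy. For Nash, individual, and core stability, it is NP-complete to decide whether a stable outcome exists, even on paths, stars, and networks with components of constant size. They tailor a construction to each class of networks, and use a different unstable gadget for each stability concept.

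In this paper we show that neither distinction is needed. In our reduction, all but two players refuse to share an activity with anyone. The only feature of the network that matters is therefore that these two players are adjacent, and the other edges can be chosen freely. The two players form a gadget that is unstable in all three senses unless an outsider occupies a particular activity. The remaining players allow this to happen exactly when a given graph has a large independent set. The hardness proof consists of Lemma~\ref{lem:gadget} and Theorem~\ref{thm:main}, and its only external ingredient is the NP-hardness of \textsc{Independent Set}. Table~\ref{table} lists the reductions that it replaces.

We then turn to instances with few activities. The same gadget gives W[1]-hardness on cliques, and one dynamic program with two rules handles both Nash and individual stability on forests.

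\begin{table}[t]
\centering\footnotesize
\begin{tabular}{llll}
\toprule
 & Nash stability & individual stability & core stability\\
\midrule
paths & rainbow matching & rainbow matching & rainbow matching\\
stars & min.\ maximal matching & min.\ maximal matching & exact cover by 3-sets\\
small components & (3,B2)-\textsc{Sat}, size $4$ & (3,B2)-\textsc{Sat}, size $3$ & (3,B2)-\textsc{Sat}, size $3$\\
\bottomrule
\end{tabular}
\caption{The problems from which \citet{IBPE} reduce. In the first and last rows, individual and core stability share a reduction. Theorem~\ref{thm:main} covers all nine entries, with component size $2$ in the last row.}
\label{table}
\end{table}

\subsection{Related work}
The closest work is that of \citet{IBPE}, which extends two conference papers \citep{IPE,IBE}. We keep their plan of using an unstable subgame that can be repaired only from outside. This plan is also standard for hedonic games \citep{Ballester,PE}. Their subgames for individual and core stability have three players each and are checked by listing nine and four assignments, respectively. Ours has two players with symmetric roles. The argument for membership in NP is theirs, building on \citet{D15}, and we repeat it for completeness.

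Players who insist on being alone form a house allocation problem. Our reduction exploits the difficulty of deciding whether a given house can be occupied in an allocation where nobody prefers a vacant house. For strict preferences this is equivalent to asking whether some serial dictatorship allocates that house, which is known to be NP-complete \citep{SS,AKM}. We do not invoke this result, because ties permit a direct argument of a few lines.

\citet{GRSZ} proved that Nash stability is NP-hard on general networks with just one activity. They also gave an algorithm with running time $4^p(n+p)^{O(\mathrm{tw})}$ for $p$ activities, $n$ players, and treewidth $\mathrm{tw}$. Thus, for Nash stability, the running time in our Theorem~\ref{thm:fpt} is not new. Further W[1]-hardness results, for approval preferences and for few player types, are due to \citet{EGO} and \citet{GOR}.

\section{Preliminaries}
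Write $[n]=\{1,\dots,n\}$. An instance of \GASP\ has a set $N$ of $n$ \emph{players} and a set $A=A^*\cup\{\void\}$ of \emph{activities}, where $|A^*|=p$ and the \emph{void} activity $\void$ stands for doing nothing. Each player $i$ has a weak order $\succeq_i$ on the set $(A^*\times[n])\cup\{(\void,1)\}$ of \emph{alternatives}. She \emph{accepts} $x$ if $x\succeq_i(\void,1)$. In the preference lists below, a set stands for a class of tied alternatives, and every unlisted alternative is strictly worse than $(\void,1)$.

An \emph{assignment} is a map $\pi:N\to A$. For $a\in A^*$ we write $\pi^a=\pi^{-1}(a)$, and we call $a$ \emph{used} if $\pi^a\neq\emptyset$. The alternative $x_i$ of player $i$ under $\pi$ is $(a,|\pi^a|)$ if $\pi(i)=a\in A^*$, and $(\void,1)$ otherwise. The assignment is \emph{individually rational} if every player $i$ accepts $x_i$.

Given a graph $G=(V,E)$ and an integer $k\in[|V|]$, \textsc{Independent Set} asks whether $G$ has $k$ pairwise non-adjacent vertices. This problem is NP-complete \citep{GJ} and W[1]-hard with respect to $k$ \citep{Cygan}.

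\section{The Model}
We recall the definitions of \citet{IBPE}.

\begin{define}
An instance of \gGASP\ is an instance of \GASP\ together with an undirected graph $(N,L)$, the \emph{network}. An assignment $\pi$ is \emph{feasible} if $\pi^a$ is connected for every used activity $a$. For such a $\pi$ and for $a\in A^*$:
\begin{itemize}
\item a player $i\notin\pi^a$ has an \emph{NS-deviation} to $a$ if $\pi^a\cup\{i\}$ is connected and $(a,|\pi^a|+1)\succ_i x_i$;
\item this is an \emph{IS-deviation} if also $(a,|\pi^a|+1)\succeq_j x_j$ for all $j\in\pi^a$;
\item a non-empty connected set $S\supseteq\pi^a$ \emph{blocks} with $a$ if $(a,|S|)\succ_j x_j$ for all $j\in S$.
\end{itemize}
A feasible, individually rational assignment is \emph{Nash stable}, \emph{individually stable}, or \emph{core stable} if it has no NS-deviation, no IS-deviation, or no blocking set, respectively.
\end{define}

Nash stability implies individual stability. All three properties are easy to verify.

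\begin{proposition}\label{prop:np}
For each of the three concepts, the problem of deciding whether a stable assignment exists is in \textup{NP}.
\end{proposition}
\begin{proof}
Feasibility, individual rationality, and the at most $np$ individual deviations can be checked directly. For the core, consider each $a\in A^*$ and each $s\in[n]$ with $s\ge|\pi^a|$, and take the subgraph induced by the players $j$ with $(a,s)\succ_j x_j$. A set of size $s$ blocks with $a$ if and only if some component of this subgraph contains $\pi^a$ and has at least $s$ vertices. Indeed, $\pi^a$ is connected or empty, so it can be grown within such a component one vertex at a time.
\end{proof}

To treat the three concepts together, call an NS-deviation of $i$ to $a$ a \emph{welcome move} if every member of $\pi^a$ strictly gains from it as well. In particular, every improving move to an unused activity is welcome. A welcome move is an IS-deviation, and $\pi^a\cup\{i\}$ blocks with $a$. Hence an assignment that is stable in any of the three senses admits no welcome move.

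\begin{example}[The gadget]\label{ex:gadget}
Take players $1,2,w$, activities $c,d,z$, and a set $K$ of further activities, called \emph{slots}. Players $1$ and $2$ are adjacent, and the preferences are
\begin{align*}
1:&~(c,2)\succ(z,1)\succ(d,2)\succ(d,1)\succ(\void,1),\\
2:&~(d,2)\succ(z,1)\succ(c,2)\succ(c,1)\succ(\void,1),\\
w:&~K\times\{1\}\succ(z,1)\succ(\void,1).
\end{align*}
We say that a larger instance \emph{contains the gadget} if it includes these players and activities, and no other player accepts an alternative involving $c$, $d$, or $z$.
\end{example}

While $z$ is available, players $1$ and $2$ cannot settle: if they are together then one of them leaves for $z$, and the other can then lure her back. Only $w$ can take $z$ away, and she does so only when no slot is free.

\begin{lemma}\label{lem:gadget}
Let $\pi$ be a feasible, individually rational assignment for an instance that contains the gadget.
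\begin{enumerate}
\item[\textup{(a)}] If $\pi$ admits no welcome move, then $\pi(w)=z$ and every slot is used.
\item[\textup{(b)}] If $\pi(1)=\pi(2)=c$ and $\pi(w)=z$, then there is no NS-deviation to $c$, $d$, or $z$, and no set blocks with one of them.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $z$ is unused, then players $1$ and $2$ must have $(c,2)$ and $(d,2)$, respectively, or one of them would move to $z$. This is impossible, since each of these alternatives needs both players. If $\pi(1)=z$, then player $2$ has no partner, so she has $(\void,1)$ or $(c,1)$. In the first case she has a welcome move to $c$, and in the second case player $1$ has one. By symmetry, $\pi(2)\ne z$. Hence $\pi(w)=z$. An unused slot would now give $w$ a welcome move.

(b) A player moving to $c$, $z$, or $d$ obtains $(c,3)$, $(z,2)$, or $(d,1)$. Nobody accepts the first two. The third is accepted only by player $1$, who already has her top alternative. A blocking set cannot contain player $1$. This rules out $c$, since $1\in\pi^c$, and it rules out $d$, for which player $2$ needs player $1$. A set blocking with $z$ would contain $w$, who cannot gain from any size of $z$.
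\end{proof}

\section{NP-completeness results}
We can now prove the main theorem.

\begin{theorem}\label{thm:main}
For each of Nash stability, individual stability, and core stability, it is \textup{NP}-complete to decide whether an instance of \gGASP\ has a stable assignment. This holds when the network is a path, when it is a star, and when every connected component has at most two players.
\end{theorem}
\begin{proof}
Membership in NP is Proposition~\ref{prop:np}. For hardness, let $(G,k)$ with $G=(V,E)$ be an instance of \textsc{Independent Set}.

\emph{Construction.}
Take the gadget with $k$ slots. Add an activity $h_{v,e}$ for each edge $e\in E$ and each endpoint $v$ of $e$. Add a player for each vertex $v\in V$ and each edge $e\in E$, with preferences
\begin{align*}
v:&~\{(h_{v,e},1)\mid e\ni v\}\succ K\times\{1\}\succ(\void,1),\\
e:&~\{(h_{v,e},1)\mid v\in e\}\succ(\void,1).
\end{align*}
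Let the network be \emph{any} graph on the players that contains the edge $\{1,2\}$. It may be a path, a star with center $1$, or this edge alone. The construction takes polynomial time.

\emph{Correctness.}
Suppose that $\pi$ is stable in one of the three senses. By Lemma~\ref{lem:gadget}(a) and individual rationality, the slots are occupied by a set $I$ of $k$ vertex players. Let $v\in I$ and $e\ni v$. The activity $h_{v,e}$ is used, since otherwise $v$ has a welcome move to it. Only $v$ and $e$ accept it, so $\pi(e)=h_{v,e}$. As $e$ has just one activity, at most one of its endpoints lies in $I$. Thus $I$ is independent.

Conversely, let $I$ be an independent set of size $k$. Assign players $1$ and $2$ to $c$, player $w$ to $z$, and the players in $I$ to distinct slots. Assign each edge player $e$ to $h_{v,e}$, where $v$ is the endpoint of $e$ in $I$ if there is one, and either endpoint otherwise. Finally, assign each $v\notin I$ to a still unused activity $h_{v,e}$ if there is one, and to $\void$ otherwise. This assignment is feasible and individually rational.

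By Lemma~\ref{lem:gadget}(b), an NS-deviation or a blocking set must involve a slot or an activity $h_{v,e}$. These are accepted only at size one, so it must consist of one player moving to an unused activity. All slots are used. If $h_{v,e}$ is unused, then $v\notin I$, and by construction both $v$ and $e$ already have a top alternative. So the assignment is stable in all three senses.
\end{proof}

The bound of two on the component size is optimal. If the network has no edges, let the players in turn choose a best alternative $(a,1)$ with $a$ void or not yet used. Without edges, the only possible deviations are moves of single players to unused activities, and nobody gains from these. Hence a stable assignment always exists in this case.

\section{Few Activities}
The reduction above uses many activities. We now take $p$ as a parameter and reprove Theorems 16, 18, 23, and 25 of \citet{IBPE}. This section is not needed for Theorem~\ref{thm:main}.

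\subsection{Acyclic graphs}
Like \citet{IBPE}, we guess the set of used activities and work from the leaves upwards. We add one edge at a time, as they do for copyable activities, which avoids their enumeration of ordered partitions of the activity set. A single three-valued status replaces their three tables for individual stability.

\begin{theorem}\label{thm:fpt}
If the network is a forest, the existence of a Nash stable assignment and the existence of an individually stable assignment can each be decided in time $4^p\cdot\mathrm{poly}(n,p)$.
\end{theorem}
\begin{proof}
We may assume that the network is a tree: otherwise, join one vertex of each component to a new player who accepts only $(\void,1)$, and make the new group size unacceptable to all. By convention, pairs that are not alternatives, such as $(\void,2)$, rank below all alternatives. For each $B\subseteq A^*$ we look for a stable assignment whose set of used activities is $B$.

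A \emph{labeling} $\lambda$ of a rooted subtree $T$ gives an alternative to each player of $T$. Its \emph{groups} are the components obtained by keeping only the edges whose ends have the same non-void label. The \emph{status} of a group $S$ with label $(a,k)$ is
\begin{itemize}
\item $2$, if we are testing individual stability and some member of $S$ strictly prefers $(a,k)$ to $(a,k+1)$;
\item otherwise $1$, if some $j\in T\setminus S$ adjacent to $S$ has $(a,k+1)\succ_j\lambda(j)$;
\item otherwise $0$.
\end{itemize}
The group is \emph{finished} if $|S|=k$ and its status is not $1$. The labeling is \emph{valid} if
\begin{enumerate}
\item[(i)] each $\lambda(i)$ has its activity in $B\cup\{\void\}$, and $\lambda(i)\succeq_i(b,1)$ for all $b\in A\setminus B$;
\item[(ii)] no non-void activity occurs in two groups;
\item[(iii)] every group not containing the root is finished.
\end{enumerate}
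Its \emph{record} is $(x,t,\sigma,D)$, where $x$, $t$, and $\sigma$ are the label, size, and status of the root's group, and $D$ is the set of non-void activities that occur.

Via $\lambda(i)=x_i$, the assignments we seek correspond to the valid labelings of the whole tree with $D=B$ in which the root's group is also finished. Indeed, (ii) and the size conditions say that the labels come from a feasible assignment. Condition (i) expresses individual rationality and the absence of deviations to unused activities. A deviation to a used activity exists exactly when its group has status $1$. It therefore suffices to compute the records of all valid labelings.

For a single vertex, we try every label. The whole tree is built from single vertices by $n-1$ steps, each attaching the root $j$ of a tree $T'$ as a child of the root $i$ of a tree $T$. A valid labeling of the union restricts to valid labelings of $T$ and $T'$. Conversely, take valid labelings of $T$ and $T'$ with records $(x,t,\sigma,D)$ and $(x',t',\sigma',D')$, where $x=(a,k)$ and $x'=(a',k')$. The new edge affects only the groups of $i$ and $j$, so there are two cases.
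\begin{itemize}
\item If $x=x'$ and $a\ne\void$, the two groups merge. The union is valid if and only if $D\cap D'=\{a\}$, and its record is $(x,t+t',\max(\sigma,\sigma'),D\cup D')$.
\item Otherwise they stay apart. Replace $\sigma$ by $\max(\sigma,1)$ if $(a,k+1)\succ_j x'$, and replace $\sigma'$ by $\max(\sigma',1)$ if $(a',k'+1)\succ_i x$. The union is valid if and only if $D\cap D'=\emptyset$, $t'=k'$, and $\sigma'\ne1$, and its record is $(x,t,\sigma,D\cup D')$.
\end{itemize}
In either case $D\cap D'$ is prescribed, so we need to examine at most $3^{|B|}$ pairs $(D,D')$ for each of the polynomially many choices of the other entries. The time bound follows from $\sum_{B\subseteq A^*}3^{|B|}=4^p$.
\end{proof}

\subsection{Cliques}
On a clique, the activities $h_{v,e}$ can be dispensed with. We borrow from \citet{IBPE} the idea of identifying a vertex by the size of a group padded with dummy players.

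\begin{theorem}\label{thm:w1}
For each of the three concepts, deciding whether a stable assignment exists is \textup{W[1]}-hard with respect to $p$, even when the network is a clique.
\end{theorem}
\begin{proof}
Let $(G,k)$ be an instance of \textsc{Independent Set} with $V=[q]$.

\emph{Construction.}
Take the gadget with $k$ slots and no further activities, so that $p=k+3$. Add a player for each edge of $G$. For each $v\in V$, let the \emph{team} $T_v$ consist of the edge players incident to $v$ and enough new dummy players to make $|T_v|=2(q+v)$. Each edge or dummy player $i$ has the preferences
\[
i:~K\times\{\,|T_v| : i\in T_v\,\}\succ(\void,1).
\]
The network is complete. Since the team sizes are distinct, an individually rational group of these players in a slot is exactly one team. Two teams are disjoint if and only if their vertices are distinct and non-adjacent.

\emph{Correctness.}
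By Lemma~\ref{lem:gadget}(a), an assignment that is stable in any sense fills the slots with $k$ disjoint teams, which gives an independent set of size $k$.

Conversely, given such a set, assign its teams to the slots, players $1$ and $2$ to $c$, player $w$ to $z$, and everyone else to $\void$. Lemma~\ref{lem:gadget}(b) takes care of $c$, $d$, and $z$. Joining a slot produces an odd size greater than one, which nobody accepts. No set blocks with a slot, because its occupants have a top alternative. So the assignment is stable in all three senses.
\end{proof}

For Nash stability, the construction of \citet{IBPE} needs only approval preferences. Ours can be given this property too: replace $1,2,w$ by one copy of their stalker game for each slot $s$, that is, by a player who approves only $(s,1)$ and a player who approves only $(s,2)$. In a Nash stable assignment, $s$ then has size neither $0$ nor $1$, and size $2$ is not individually rational. So each slot is again filled by a team, and the rest of the argument is unchanged.

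\section{Conclusion and Discussion}
The hardness of \gGASP\ on paths, stars, and networks with small components has a common cause. Players who want to be alone already interact through the activities they occupy, and one edge turns this interaction into a hard existence problem for all three stability concepts.

We have not revisited the other results of \citet{IBPE}, such as those on copyable activities, on the parameter `number of players', and on the core with a constant number of activities. It would be interesting to know whether the gadget also shortens their hardness proofs for few players.

\end{document}
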